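\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openproblem}[theorem]{Open Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spc}{spc}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\problembox}[3]{\par\medskip\noindent
\fbox{\parbox{0.97\textwidth}{#1\\[2pt]\textbf{Input:} #2\\\textbf{Task:} #3}}\par\medskip}

\title{Optimal approximation for covering graphs by few shortest paths\\ and hardness of quasi-shortest path covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Shortest Path Cover} asks for the least number $k$ of shortest paths covering the vertices of a graph. Constant-factor approximations are known for several graph classes [Chakraborty et al., ISAAC 2022 and DM 2026], but for general graphs the best known ratio was logarithmic in the diameter [Thiessen and G\"artner, NeurIPS 2021]. We determine the approximability of the problem up to a constant factor.

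We give a deterministic polynomial-time algorithm that finds a cover by $O(k\log k)$ shortest paths, however large the graph is. The guarantee even holds with respect to the fractional optimum. Equivalently, if for every vertex-weighting some shortest path carries a $1/k$ fraction of the weight, then $O(k\log k)$ shortest paths cover the graph. Since shortest paths have unbounded VC-dimension, the usual $\varepsilon$-net arguments do not apply. We instead reroute the fractional paths so that they follow few segments of a fixed integral flow.

This ratio is best possible. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm achieves ratio $o(\log n)$ on $n$-vertex graphs, and so none achieves $o(\log k)$. The integrality gap is $\Theta(\log k)$ unconditionally.

Lastly, for all fixed rationals $\alpha>1$ and $\beta\geq0$, covering a graph by $k$ $(\alpha,\beta)$-quasi-shortest paths or walks is NP-hard and W[1]-hard in $k$, even at treewidth~2. For $\alpha>1$, this answers a question from [Chen et al., 2026].
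\end{abstract}

\section{Introduction}\label{sec:introduction}

How many shortest paths are needed to visit every vertex of a graph? The corresponding optimization problem is called \textsc{Shortest Path Cover}, or \textsc{Isometric Path Cover}. It comes from the Cops and Robber game, in which one cop can guard one shortest path~\cite{AF84}. It also models the design of a small set of detour-free routes~\cite{Chen26}, and it bounds the number of queries in active learning on graphs~\cite{TG21}. The structure of graphs with a small cover has been studied intensively. Dumas, Foucaud, Perez, and Todinca~\cite{Dumas24} showed that a graph covered by $k$ shortest paths has pathwidth $O(k\cdot 3^k)$. Polynomial bounds were then proved by Baste, De Meyer, Giocanti, Objois, and Picavet~\cite{Baste26} when the edges are covered, and by Chen, Foucaud, Hung, Klasing, Lorieau, and Rossmanith~\cite{Chen26} in general.

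Much less was known about \emph{finding} a small cover in polynomial time. The greedy algorithm has ratio $1+\ln(\operatorname{diam}(G)+1)$~\cite{TG21}. This guarantee deteriorates exactly in the regime of the structural results above, that of large graphs covered by few long paths. To our knowledge, no ratio bounded by any function of the optimum was known, and a constant ratio had not been excluded either. We close this gap: the best achievable ratio is $\Theta(\log k)$, where $k$ is the optimum.

\medskip
\noindent\textbf{Ties between shortest paths.} If shortest paths are unique, they form a set system of bounded VC-dimension~\cite{Abraham11}, and the method of Br\"onnimann and Goodrich~\cite{BG95} gives ratio $O(\log k)$. In unweighted graphs, however, ties are common. Consider a chain of $N$ four-cycles, consecutive ones sharing a vertex, with the two shared vertices of each cycle opposite. Two shortest paths cover this graph. Its $2^N$ end-to-end shortest paths have VC-dimension $N$, and weighting them uniformly gives an optimal fractional cover. Independent sampling from that cover needs $\Omega(\log N)$ paths to reach every vertex. Here the choices must be coordinated, as in the rounding of a network flow. In a general graph, however, flow rounding forgets which endpoints belong together, and the paths it produces need not be shortest. Our algorithm combines the two kinds of rounding.

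\medskip
\noindent\textbf{Further related work.} \textsc{Shortest Path Cover} is NP-hard on chordal graphs~\cite{Chakraborty22} and on bipartite graphs of diameter~4~\cite{Fernau25}, and polynomial on block graphs~\cite{PanChang05}. It is in XP when parameterized by the number of paths~\cite{Dumas24}. The parameters treewidth and diameter are studied in~\cite{Chakraborty26tw}.

Constant-factor approximations were obtained for chordal graphs and graphs of bounded treelength~\cite{Chakraborty22}. They were extended to all graphs of bounded \emph{isometric path complexity}, which include graphs of bounded hyperbolicity and outerstring graphs~\cite{Chakraborty26ipc}. These algorithms apply Dilworth's theorem to the order defined by the distances from one root.

Chen et al.~\cite{Chen26} introduced covers by \emph{$(\alpha,\beta)$-quasi-shortest} paths and walks, in which every segment may be longer than the distance between its ends by a factor $\alpha$ and an additive term $\beta$. They gave XP algorithms and asked whether these problems are FPT when parameterized by the number of paths or by the treewidth.

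\medskip
\noindent\textbf{Our results.} Let $\spc(G)$ be the minimum size of a shortest path cover of $G$, and let $\spc^*(G)\leq\spc(G)$ be its fractional relaxation. Our main result (Theorem~\ref{thm:main}) is a deterministic polynomial-time algorithm that returns a cover of size
\[
O\bigl(\spc^*(G)\cdot\log(\spc^*(G)+1)\bigr).
\]
The resulting inequality between $\spc$ and $\spc^*$ also appears to be new. It allows the bounds of~\cite{Chen26,Dumas24} to be applied to graphs that are only fractionally covered. The algorithm extends to covering the edges, and to $(1,\beta)$-quasi-shortest paths and walks.

The algorithm repeatedly turns a cover of size $K$ into one of size $O(\spc^*(G)\log K)$. We first use the given cover to split the graph into layered regions, so that every shortest path consists of $O(K^3)$ pieces, each moving monotonically through the layers of one region. We then round a fractional cover, viewed as a flow in the regions, to $K^{O(1)}$ paths called \emph{tracks}. The central step shows that, at a constant loss, the fractional paths can be rerouted so that each is responsible for only $K^{O(1)}$ segments of tracks. What remains is a set cover instance with $K^{O(1)}$ elements.

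For the lower bound (Theorem~\ref{thm:hardness}), we give a randomized reduction from \textsc{Set Cover} that preserves approximation ratios up to a factor of~8. It also shows that the logarithm in the displayed bound is necessary.

Finally, we answer the question of Chen et al.\ negatively for every $\alpha>1$ and both parameters (Theorem~\ref{thm:quasi}). Table~\ref{tab:results} compares these results with earlier ones.

\begin{table}[ht]
\centering
\caption{Covering a general $n$-vertex graph of diameter $D$, with optimum $k\geq2$.}\label{tab:results}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
 & previously & this paper\\
\midrule
polynomial-time ratio & $O(\log D)$~\cite{TG21} & $O(\log k)$\\
lower bound & NP-hard to solve exactly~\cite{Chakraborty22} & ratio $\Omega(\log n)$ unless $\mathrm{NP}=\mathrm{ZPP}$\\
integrality gap & $O(\log D)$, by~\cite{Lovasz75} & $\Theta(\log k)$\\
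quasi-shortest, $\alpha>1$ & XP in $k$~\cite{Chen26} & W[1]-hard in $k$ at treewidth 2\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:preliminaries} fixes the notation. Section~\ref{sec:regions} constructs the regions, Section~\ref{sec:rerouting} contains the rerouting argument, and Section~\ref{sec:algorithm} derives the algorithm. The matching lower bound is in Section~\ref{sec:lower}, and the hardness of quasi-shortest covers is in Section~\ref{sec:quasi}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:preliminaries}

Input graphs are finite, simple and undirected, and their edges have unit length. A single vertex counts as a shortest path. For a path $P$ and $u,v\in V(P)$, we write $P[u,v]$ for the subpath between $u$ and $v$. For a weight function $w$ and a set $Y$, let $w(Y)=\sum_{y\in Y}w(y)$.

\problembox{\textsc{Shortest Path Cover}}{A graph $G$.}{Find a smallest family of shortest paths of $G$ whose union contains $V(G)$.}

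A \emph{fractional cover} gives a weight $x(P)\geq0$ to each shortest path $P$, so that the paths through any vertex have total weight at least~1. The minimum total weight is $\spc^*(G)$. By linear programming duality, $\spc^*(G)\leq k$ if and only if for every $w:V(G)\to\mathbb R_{\geq0}$, some shortest path $P$ has $w(V(P))\geq w(V(G))/k$.

Let $G$ be connected and let $s\in V(G)$. The \emph{level} of a vertex $v$ with respect to $s$ is $\dist(s,v)$. We write
\[
u\leq_s v\quad\text{if}\quad \dist(s,u)+\dist(u,v)=\dist(s,v).
\]
This is a partial order. The \emph{interval} $I(s,t)=\{v\mid v\leq_s t\}$ is the set of vertices on shortest $s$--$t$ paths. A path is \emph{$s$-monotone} if it can be oriented so that the level increases along every edge. Such a path is a chain of $\leq_s$ and has at most one vertex per level. The following facts are immediate from the triangle inequality.

\begin{observation}\label{obs:basic}\leavevmode
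\begin{enumerate}
\item[(i)] If $u\leq_s v$, then every shortest $u$--$v$ path is $s$-monotone, and each of its vertices $y$ satisfies $u\leq_s y\leq_s v$.
\item[(ii)] If $u_1\leq_s\dots\leq_s u_r$, then any concatenation of shortest $u_i$--$u_{i+1}$ paths is a shortest path.
\item[(iii)] Take subpaths that follow one another along a shortest path, consecutive ones sharing at most an endpoint. Replacing each by a shortest path with the same ends yields a shortest path.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:lp}
An optimal fractional cover, supported on polynomially many paths, can be computed in polynomial time.
\end{lemma}

\begin{proof}
For each vertex $s$, let $D_s$ be the acyclic digraph with an arc $uv$ whenever $uv\in E(G)$ and $\dist(s,v)=\dist(s,u)+1$. The shortest paths starting at $s$ are the directed paths of $D_s$ starting at $s$. Consider the linear program with one flow in each $D_s$, originating at $s$ and allowed to stop anywhere. It requires that the total flow visiting each vertex be at least~1, and minimizes the sum of the flow values. Solve it and decompose the flows into paths.
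\end{proof}

Following~\cite{Chen26}, a walk $v_0v_1\dots v_t$ is \emph{$(\alpha,\beta)$-quasi-shortest} if $j-i\leq\alpha\dist(v_i,v_j)+\beta$ for all $i<j$.

\problembox{\textsc{$(\alpha,\beta)$-Quasi-Shortest Path (Walk) Cover}}{A graph $G$ and an integer $k$.}{Decide if $V(G)$ is covered by at most $k$ $(\alpha,\beta)$-quasi-shortest paths (walks).}

\section{Cutting every shortest path into few monotone pieces}\label{sec:regions}

In this section, $G$ is connected and $\mathcal C$ is a family of $K$ shortest paths covering $V(G)$. The first lemma is inspired by the analysis of paths parallel to a fixed path in Baste et al.~\cite[Section~3]{Baste26}. Their setting is that of edge covers, and we do not use their results.

\begin{lemma}\label{lem:thin}
Every shortest path $P$ can be partitioned into at most $2K+1$ subpaths such that, for each subpath with ends $s$ and $t$, the interval $I(s,t)$ is a union of at most $K$ chains of $\leq_s$.
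\end{lemma}

\begin{proof}
Let $P=p_0\dots p_\ell$, write $\leq$ for $\leq_{p_0}$, and let $h=\dist(p_0,\cdot)$. For $v\in I(p_0,p_\ell)$, set
\[
a(v)=\max\{i\mid p_i\leq v\},\qquad b(v)=\min\{i\mid v\leq p_i\},
\]
so that $a(v)\leq h(v)\leq b(v)$. Fix $C\in\mathcal C$ and let $S=V(C)\cap I(p_0,p_\ell)$. Call a pair $(u,u')$ of vertices of $S$ \emph{separated} if $b(u)<a(u')$. Note that this implies $u\leq u'$ and $u\neq u'$. Let $S_C$ be the set of vertices belonging to a separated pair.

We claim that $S_C$ is a chain. Let $(u,u')$ and $(v,v')$ be separated pairs with $b(u)\leq b(v)$. Then $(u,v')$ is separated too. Let $\pi(y)$ be the position of a vertex $y$ along $C$, oriented so that $\pi(u)<\pi(v')$. Since $C$ is shortest, $\dist(y,y')=|\pi(y)-\pi(y')|$ on $C$. In particular, $\pi(v')-\pi(u)=h(v')-h(u)$.

If $\pi(u')<\pi(u)$, then $\dist(u',v')=h(u')+h(v')-2h(u)$. This is impossible, because $p_{b(u)+1}$ is below both $u'$ and $v'$ and has level greater than $h(u)$. Symmetrically, if $\pi(v)>\pi(v')$, then $\dist(u,v)=2h(v')-h(u)-h(v)$. This is impossible, because $p_{a(v')-1}$ is above both $u$ and $v$ and has level less than $h(v')$. Hence $\pi-h$ takes the same value on $u,u',v,v'$. The distance between any two of these vertices is therefore the difference of their levels, so they are pairwise comparable. This proves the claim.

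The integer intervals $[a(v),b(v)]$ with $v\in S\setminus S_C$ pairwise intersect, so some index $i_C\in\{0,\dots,\ell\}$ lies in all of them. Partition $P$ into the at most $K$ single vertices $p_{i_C}$, for $C\in\mathcal C$, and the at most $K+1$ subpaths left after deleting them.

The statement is trivial for the single vertices. Let $p_i\dots p_j$ be one of the other subpaths, and let $v\in I(p_i,p_j)$ lie on $C\in\mathcal C$. Then $p_i\leq v\leq p_j$, so $[a(v),b(v)]\subseteq[i,j]$. Since $i_C\notin[i,j]$, we get $v\in S_C$. Thus the $K$ chains $S_C$ cover $I(p_i,p_j)$. Finally, on $I(p_i,p_j)$ the order $\leq_{p_i}$ coincides with $\leq$, and $\leq_{p_j}$ is its reverse.
\end{proof}

We now combine this with a device from the well-colored paths of Dumas et al.~\cite{Dumas24}, namely looking at the first and last meeting of two shortest paths.

\begin{lemma}\label{lem:regions}
Given $G$ and $\mathcal C$, one can compute in polynomial time a partition $V_1,\dots,V_r$ of $V(G)$ and vertices $s_1,\dots,s_r$ with the following property. Every shortest path of $G$ can be partitioned, in polynomial time, into at most $6K^3$ subpaths, each of which is contained in some $V_i$ and is $s_i$-monotone.
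\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:thin} to every path of $\mathcal C$ gives intervals $I_i=I(s_i,t_i)$, for $1\leq i\leq r\leq3K^2$, that cover $V(G)$. Each is a union of at most $K$ chains of $\leq_{s_i}$. Let $V_i=I_i\setminus\bigcup_{j<i}I_j$, allowing empty parts.

Let $Q$ be a shortest path. For each of the chains of $I_i$ that meets $Q$, let $u$ and $v$ be its first and last vertices along $Q$. They are comparable, so by Observation~\ref{obs:basic}(i), $Q[u,v]$ is $s_i$-monotone and contained in $I_i$. Hence $V(Q)\cap I_i$ is a union of at most $K$ $s_i$-monotone subpaths.

Over all $i$, we have at most $3K^3$ such subpaths. Cut $Q$ just before and just after each of them. As one of them starts at the first vertex of $Q$, this gives at most $6K^3$ parts. Each part is either contained in or disjoint from each of the subpaths. If $i$ is the least index such that a given part meets $I_i$, then that part is $s_i$-monotone and contained in $V_i$. All steps, including those in Lemma~\ref{lem:thin}, take polynomial time.
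\end{proof}

\section{Rerouting a fractional cover along few tracks}\label{sec:rerouting}

We keep $G$, $\mathcal C$ and $K$ as above, with $K\geq2$, and call the sets $V_i$ of Lemma~\ref{lem:regions} \emph{regions}. Let $x$ be the fractional cover given by Lemma~\ref{lem:lp}, and let $k^*=\spc^*(G)\leq K$. Cut each path $P$ in the support of $x$ as in Lemma~\ref{lem:regions}. We call the resulting subpaths \emph{pieces}. A piece $Q$ of $P$ inherits the \emph{mass} $x(Q)=x(P)$, and pieces of different paths are regarded as distinct. The total mass of all pieces is at most
\[
m:=6K^4 .
\]
Let $\mu(v)\geq1$ be the total mass of the pieces containing $v$.

\begin{lemma}\label{lem:tracks}
One can compute in polynomial time at most $m$ paths, called \emph{tracks}, such that each track lies in a region $V_i$ and is $s_i$-monotone, and each vertex $v$ is on at least one and at most $2\mu(v)$ tracks.
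\end{lemma}

\begin{proof}
Orient every piece by increasing level in its region. Join a new source to the first vertex of every piece, and the last vertex of every piece to a new sink. The pieces define a flow of value at most $m$ in an acyclic digraph, with $\mu(v)$ units passing through $v$. By the integrality of flows with integer lower and upper bounds~\cite{Schrijver03}, there is an integral flow of value at most $m$ with $\lfloor\mu(v)\rfloor$ or $\lceil\mu(v)\rceil$ units passing through each $v$, and it can be found in polynomial time. Decompose it into paths. Since $\mu(v)\geq1$, we have $\lfloor\mu(v)\rfloor\geq1$ and $\lceil\mu(v)\rceil\leq2\mu(v)$.
\end{proof}

For each vertex, fix one track through it and say that this track \emph{owns} the vertex. A \emph{block} is the set of vertices owned by a track $C$ within some subpath of $C$. Our aim is to show that, for any vertex weights, some shortest path collects an $\Omega(1/k^*)$ fraction of the weight using only $m^{O(1)}$ blocks. It is essential that the tracks and blocks are fixed before the weights are known.

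\medskip
\noindent\textbf{Windows.} Fix $w:V(G)\to\mathbb Q_{>0}$ and a nonempty region $V_i$. Until Theorem~\ref{thm:oracle}, we consider only the pieces and tracks of this region. Levels and the order $\leq$ refer to $s_i$.

List the vertices of $V_i$ by nondecreasing level. In this order, assign to them consecutive half-open subintervals of $[0,1)$, giving $v$ an interval of length $w(v)/w(V_i)$. Let $v(\xi)$ be the vertex whose interval contains $\xi$. A \emph{window of depth $j$} is an interval $X=[z5^{-j},(z+1)5^{-j})$ with $z\in\{0,\dots,5^j-1\}$. It splits into five windows $X_1,\dots,X_5$ of depth $j+1$, its \emph{children}, numbered from left to right. Let $H(X)$ be the smallest integer interval containing the levels of all $v(\xi)$ with $\xi\in X$. Then
\begin{equation}\label{eq:order}
\max H(X)\leq\min H(X')\quad\text{whenever $X$ lies to the left of $X'$.}
\end{equation}

For a track $C$, let $C[X]$ be the possibly empty subpath of $C$ with levels in $H(X)$. Define
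\[
L(C,X)=\{\text{pieces }Q\mid c\leq q\leq c'\text{ for some }q\in V(Q)\text{ and }c,c'\in V(C[X])\},
\]
and let $\phi(C,X)\leq m$ be the total mass of $L(C,X)$. In words, $L(C,X)$ consists of the pieces that can be touched by rerouting $C[X]$ without making it longer. We will use three immediate properties:
\begin{itemize}
\item a vertex $q$ witnessing $Q\in L(C,X)$ has its level in $H(X)$;
\item $L(C,X_a)\subseteq L(C,X)$ for every child $X_a$;
\item if $C[X]$ is nonempty, then $\phi(C,X)\geq1$.
\end{itemize}
We say that a piece $Q$ \emph{can serve} $C$ in $X$ if $Q\in L(C,X_a)$ for all $a\in\{1,2,4,5\}$. The children $X_2$ and $X_4$ let $Q$ join and leave the track. The children $X_1$ and $X_5$ let us bound the number of tracks competing for $Q$.

\begin{lemma}\label{lem:serve}
Suppose that $Q$ can serve $C$ in $X$.
\begin{enumerate}
\item[(i)] The track $C$ has a vertex on every level of $H(X_3)$. Moreover, $Q$ has vertices $q\leq q'$, with levels in $H(X_2)$ and $H(X_4)$ respectively, such that some shortest $q$--$q'$ path contains $C[X_3]$.
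\item[(ii)] The piece $Q$ can serve at most $2\phi(C,X)$ tracks in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $Q\in L(C,X_2)$, there are $q\in V(Q)$ and $c\in V(C)$ with levels in $H(X_2)$ and $q\leq c$. Since $Q\in L(C,X_4)$, there are $c'\in V(C)$ and $q'\in V(Q)$ with levels in $H(X_4)$ and $c'\leq q'$. By~\eqref{eq:order}, we have $c\leq c'$, and $C[c,c']$ passes through all levels of $H(X_3)$. Apply Observation~\ref{obs:basic}(ii) to $q\leq c\leq c'\leq q'$.

(ii) Since $Q\in L(C,X_1)\cap L(C,X_5)$, there are $c_1,c_5\in V(C[X])$ and $q_1,q_5\in V(Q)$ such that $c_1\leq q_1$ and $q_5\leq c_5$, and the levels of $q_1$ and $q_5$ lie in $H(X_1)$ and $H(X_5)$. Fix a level $t\in H(X_3)$. Let $Z$ be the set of vertices at level $t$ on the tracks that $Q$ can serve in $X$. By (i), each of these tracks meets $Z$.

Let $y\in Z$. Applying (i) to a track through $y$ that $Q$ can serve gives $q,q'\in V(Q)$, with levels in $H(X_2)$ and $H(X_4)$, such that $q\leq y\leq q'$. As $Q$ is monotone, \eqref{eq:order} yields
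\[
c_1\leq q_1\leq q\leq y\leq q'\leq q_5\leq c_5 .
\]
So every piece through $y$ belongs to $L(C,X)$. A piece has at most one vertex at level $t$, and hence $\sum_{y\in Z}\mu(y)\leq\phi(C,X)$. By Lemma~\ref{lem:tracks}, at most $2\phi(C,X)$ tracks meet $Z$.
\end{proof}

Call $X$ \emph{stable} for $C$ if $\phi(C,X_a)\geq\frac78\phi(C,X)$ for all five children. In that case each $L(C,X_a)$ misses at most one eighth of the mass of $L(C,X)$, so
\begin{equation}\label{eq:stable}
\text{the pieces that can serve $C$ in $X$ have total mass at least }\tfrac12\phi(C,X).
\end{equation}
Let $g(C,X)$ be $w(V_i)$ times the measure of $\{\xi\in X_3\mid C\text{ owns }v(\xi)\}$. This is the weight gained by following $C$ through the middle child of $X$. The next lemma finds a small depth at which stable windows account for a constant fraction of the weight. Its proof is a variant of the standard estimate on the measure of a porous set.

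\begin{lemma}\label{lem:depth}
There is a depth $j\leq800\ln m$ such that
\[
\sum_{X\text{ of depth }j}\ \ \sum_{C:\ X\text{ stable for }C}g(C,X)\ \geq\ \frac{w(V_i)}{10}.
\]
\end{lemma}

\begin{proof}
Choose $\xi\in[0,1)$ uniformly at random, and let $X^j$ be the window of depth $j$ containing it. For a track $C$, let $U_j(C)$ be the number of windows among $X^0,\dots,X^{j-1}$ that are not stable for $C$.

The average of $\phi(C,\cdot)$ over the children of a window $X$ is always at most $\phi(C,X)$. If $X$ is not stable for $C$, it is at most $\frac15(4+\frac78)\phi(C,X)=\frac{39}{40}\phi(C,X)$. By induction on $j$,
\[
\mathbb E\Bigl[\phi(C,X^j)\,(40/39)^{U_j(C)}\Bigr]\leq\phi(C,X^0)\leq m.
\]
Let $J=\lceil800\ln m\rceil$, let $C_\xi$ be the owner of $v(\xi)$, and let $U=U_J(C_\xi)$. Since $v(\xi)$ lies on $C_\xi[X^J]$, we have $\phi(C_\xi,X^J)\geq1$. Summing the last inequality for $j=J$ over the at most $m$ tracks therefore gives $\mathbb E[(40/39)^U]\leq m^2$. By Jensen's inequality and $\ln(40/39)\geq1/40$, we obtain $\mathbb E[U]\leq80\ln m\leq J/10$.

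Hence, for some $j<J$, the window $X^j$ fails to be stable for $C_\xi$ with probability at most $1/10$. The point $\xi$ lies in the middle child of $X^j$ with probability $1/5$. So with probability at least $1/10$, the window $X^j$ is stable for $C_\xi$ and $\xi$ lies in its middle child. The sum in the statement is $w(V_i)$ times this probability.
\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm:oracle}
Let $\sigma=m^{1301}$. Given $w:V(G)\to\mathbb Q_{>0}$, one can compute in polynomial time a shortest path $R$ and a set $Y\subseteq V(R)$ such that $Y$ is a union of at most $\sigma$ blocks and
\[
w(Y)\geq\frac{w(V(G))}{40k^*}.
\]
\end{theorem}

\begin{proof}
In each nonempty region, fix a depth $j$ as in Lemma~\ref{lem:depth} and use only the windows of that depth. There are $5^j\leq m^{1300}$ of them. For a piece $Q$ and a window $X$ of its region, let $d(Q,X)$ be the number of tracks that $Q$ can serve in $X$. If $d(Q,X)>0$, select among these tracks one that maximizes $g(\cdot,X)$, and let $f(Q,X)$ be this maximum. Otherwise, let $f(Q,X)=0$.

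A maximum is at least an average. So for each window $X$,
\[
\sum_Q x(Q)f(Q,X)\ \geq\ \sum_C g(C,X)\sum_{Q\text{ can serve }C\text{ in }X}\frac{x(Q)}{d(Q,X)}\ \geq\ \frac14\sum_{C:\ X\text{ stable for }C}g(C,X).
\]
The second inequality uses Lemma~\ref{lem:serve}(ii) and~\eqref{eq:stable}, together with the fact that $\phi(C,X)>0$ whenever $g(C,X)>0$. Summing over all windows and regions, Lemma~\ref{lem:depth} gives
\[
\sum_Qx(Q)\sum_Xf(Q,X)\geq\frac{w(V(G))}{40}.
\]
The paths in the support of $x$ have total weight $k^*$, so one of them, say $P$, satisfies
\begin{equation}\label{eq:goodpath}
\sum_{Q\text{ piece of }P}\ \sum_Xf(Q,X)\geq\frac{w(V(G))}{40k^*}.
\end{equation}

We now reroute $P$. For each piece $Q$ of $P$ and each window $X$ with a selected track $C$, take $q,q'$ from Lemma~\ref{lem:serve}(i), and replace $Q[q,q']$ by a shortest path containing $C[X_3]$. By~\eqref{eq:order}, the replaced subpaths follow one another along $P$, consecutive ones sharing at most an endpoint. By Observation~\ref{obs:basic}(iii), the result $R$ is a shortest path. For each replacement, put into $Y$ the block of vertices of $C[X_3]$ owned by $C$. This uses at most $6K^3m^{1300}\leq\sigma$ blocks.

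It remains to bound $w(Y)$. Fix a piece $Q$ of $P$. The sets $\{\xi\in X_3\mid C\text{ owns }v(\xi)\}$, for the windows $X$ and their selected tracks $C$, are pairwise disjoint. The map $\xi\mapsto v(\xi)$ sends them into the blocks chosen for $Q$. So the union of these blocks has weight at least $\sum_Xf(Q,X)$. Blocks chosen for different pieces lie on vertex-disjoint subpaths of $R$. Thus~\eqref{eq:goodpath} gives the required bound.

Since $m=6K^4$, there are polynomially many windows of depth at most $800\ln m$. All quantities above, including the depths $j$, can therefore be computed directly in polynomial time.
\end{proof}

\section{An \texorpdfstring{$O(\log k)$}{O(log k)}-approximation algorithm}\label{sec:algorithm}

We turn Theorem~\ref{thm:oracle} into a cover by iterative reweighting, in the manner of Clarkson~\cite{Clarkson93} and Br\"onnimann and Goodrich~\cite{BG95}, followed by the greedy algorithm~\cite{Lovasz75}.

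\begin{lemma}\label{lem:compress}
There is an absolute constant $c_1\geq2$ with the following property. Given a connected graph $G$ and a cover of $V(G)$ by $K$ shortest paths, where $2\leq K\leq|V(G)|$, one can compute in polynomial time a cover by at most $c_1\spc^*(G)\ln K$ shortest paths.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:rerouting}. Set $n=|V(G)|$, $\kappa=40k^*$, $T=\lceil4\kappa\ln n\rceil$ and $M=T/(4\kappa)$. Start with all vertex weights equal to~1. For $t=1,\dots,T$, apply Theorem~\ref{thm:oracle} to obtain a path $R_t$ and a set $Y_t$, and halve the weights of the vertices in $Y_t$. Each round multiplies the total weight by at most $1-1/(2\kappa)$. If a vertex belongs to $N$ of the sets $Y_t$, then
\[
2^{-N}\leq ne^{-T/(2\kappa)}\leq e^{-M}.
\]
So every vertex belongs to at least $M$ of the sets.

Next, we partition $V(G)$ into \emph{cells}. For each track, list the vertices that it owns in their order along the track. Repeatedly remove the longest prefix of the list that is contained in at least $M/2$ of the sets $Y_t$, and make it a cell. This prefix is always nonempty.

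Consider a cell that is not the last one of its track. Let $v$ be its first vertex and $v'$ the vertex following the cell in the list. At least $M$ of the sets contain $v$, but fewer than $M/2$ contain both the cell and $v'$. So for more than $M/2$ indices $t$, one of the blocks forming $Y_t$ contains $v$ and has its last vertex in the cell. The sets $Y_t$ are formed by at most $T\sigma$ blocks in total. The number $N_0$ of cells therefore satisfies
\[
N_0\leq m+\frac{2T\sigma}{M}=m+8\kappa\sigma=K^{O(1)}.
\]

Every cell is contained in at least a $1/(8\kappa)$ fraction of the paths $R_1,\dots,R_T$. So for any collection of cells, one of these paths contains at least a $1/(8\kappa)$ fraction of the cells in the collection. Choosing such paths greedily covers all cells with at most $8\kappa\ln N_0+1=O(k^*\ln K)$ paths.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a graph $G$, covers $V(G)$ by $O(k^*\log(k^*+1))$ shortest paths, where $k^*=\spc^*(G)$. In particular, \textsc{Shortest Path Cover} can be approximated within a factor of $O(\log(\spc(G)+1))$.
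\end{theorem}

\begin{proof}
Since $\spc^*$ is additive over components, we may assume that $G$ is connected. Start with the cover by single vertices. Apply Lemma~\ref{lem:compress} as long as the current cover has at least two paths and the lemma returns a smaller one. This stops after at most $|V(G)|$ rounds, with a cover of size $K$ such that $K=1$ or $K\leq c_1k^*\ln K$. In the second case, $\ln K\leq\sqrt K$ gives $K\leq(c_1k^*)^2$, and hence $K\leq2c_1k^*\ln(c_1k^*)$.
\end{proof}

\begin{corollary}\label{cor:variants}
The following can be done in polynomial time, without knowing $k$.
\begin{enumerate}
\item[(i)] If $k$ shortest paths cover $E(G)$, find $O(k\log(k+1))$ shortest paths covering $E(G)$.
\item[(ii)] If $k$ $(1,\beta)$-quasi-shortest walks cover $V(G)$, find $O_\beta(k\log(k+1))$ shortest paths covering $V(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Delete isolated vertices and subdivide every edge once. The vertices of the new graph are covered by $k$ shortest paths, so we can apply Theorem~\ref{thm:main}. A shortest path of the new graph consists of a subdivided shortest path of $G$, possibly empty, and at most two further subdivision vertices. It can thus be replaced by at most three shortest paths of $G$.

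(ii) Along a $(1,\beta)$-quasi-shortest walk, the distance from the first vertex fails to increase at most $\beta$ times. Cutting at these steps leaves at most $\beta+1$ shortest paths, so $\spc(G)\leq(\beta+1)k$.
\end{proof}

\section{A matching logarithmic lower bound}\label{sec:lower}

An instance of \textsc{Set Cover} consists of sets $S_1,\dots,S_r$ with union $U$. Let $u=|U|$, and let $\opt$ and $\opt^*$ be its integral and fractional optima. We use the following theorem.

\begin{theorem}[Raz and Safra~\cite{RS97}; see also Dinur and Steurer~\cite{DS14}]\label{thm:setcover}
There is a constant $c_0>0$ such that, given a \textsc{Set Cover} instance and an integer $t$, it is NP-hard to distinguish $\opt\leq t$ from $\opt>c_0\,t\ln(ur)$.
\end{theorem}

Sets cannot be modeled directly by shortest paths, because two shortest paths that meet twice can exchange their middle parts. So we first pass to a set system in which two sets share at most one element. Let $\ell=4ur$ and $q=\ell r$, and let $T=\{0,\dots,\ell-1\}\times\mathbb Z_q$ be a set of \emph{points}. For $j\in\{1,\dots,r\}$ and $z\in\mathbb Z_q$, the set $\{(i,z+ij)\mid0\leq i<\ell\}$ is a \emph{line} of \emph{slope} $j$. Two points are on at most one common line, since $q=\ell r$.

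Label each point with an element of $U$, independently and uniformly at random. The \emph{trace} of a line of slope $j$ is the set of its points whose labels belong to $S_j$. Let $\tau$ be the minimum number of traces covering $T$. The next proof is a first-moment argument of the kind used in lower bounds for $\varepsilon$-nets~\cite{KPW92}.

\begin{lemma}\label{lem:traces}
We always have $\tau\leq q\cdot\opt$. With probability at least $1/2$, we have $\tau>q\cdot\opt/2$.
\end{lemma}

\begin{proof}
The $q$ lines of any one slope partition $T$. Taking all traces of slope $j$, for each $S_j$ in an optimal set cover, proves the first statement.

Fix a family $F$ of at most $q\cdot\opt/2$ lines. On average, a point is on at most $\opt/2$ lines of $F$. So at least $q\ell/2$ points are on fewer than $\opt$ of them. For such a point, the sets indexed by the slopes of these lines miss an element of $U$. With probability at least $1/u$, the point gets that label and then belongs to no trace of a line in $F$. These events are independent, so the traces of $F$ cover $T$ with probability at most $e^{-q\ell/(2u)}=e^{-2qr}$. There are at most $2^{qr}$ families $F$, and $2^{qr}e^{-2qr}\leq1/2$.
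\end{proof}

Say that three distinct points $p,p',p''$ of a metric space are \emph{aligned} if $d(p,p')+d(p',p'')=d(p,p'')$. We now make the traces the only source of aligned triples. Using strict convexity to make lines unique shortest paths is a standard idea, going back to Behrend~\cite{Behrend46}; see Coppersmith and Elkin~\cite{CE06}.

\begin{lemma}\label{lem:metric}
For every labeling, one can compute in polynomial time a metric $d$ on $T$, whose nonzero values are integers between $2$ and $(ur+1)^{O(1)}$, such that:
\begin{enumerate}
\item[(i)] any three points of a trace, ordered by their first coordinates, are aligned;
\item[(ii)] any three aligned points lie in a common trace.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\ell r^2$ and $\Delta=2\ell B$. Give lengths to the edges of the complete graph on $T$ as follows. If two points lie in a common trace of slope $j$ and their first coordinates differ by $g$, their edge is a \emph{trace edge} and has length $g(B+j^2)<\Delta$. All other edges have length $\Delta$. Let $\delta\leq\Delta$ be the resulting shortest-path metric.

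Consider a path between the ends of a trace edge with parameters $g$ and $j$, and suppose that its length is at most $g(B+j^2)$. It uses only trace edges. Split them into steps that change the first coordinate by one, so that a step of slope $j'$ has length $B+j'^2$. If the first coordinate is not monotone along the path, there are at least $g+2$ steps, of total length more than $g(B+r^2)$, a contradiction. So there are exactly $g$ steps. Their slopes satisfy $j_1+\dots+j_g\equiv gj\pmod q$. Both sides lie strictly between $0$ and $q$, so they are equal. By strict convexity, $\sum_aj_a^2\geq gj^2$, with equality only if every $j_a$ equals $j$. We conclude that every trace edge is a shortest path, and that every shortest path between its ends stays in its trace.

It remains to destroy all other aligned triples. For distinct points, let $\psi(p,p')=0$ if they lie in a common trace, and $\psi(p,p')=\delta(p,p')^2$ otherwise. Define
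\[
d(p,p')=3\Delta^2\delta(p,p')-\psi(p,p').
\]
Let $p,p',p''$ be distinct, and let $e=d(p,p')+d(p',p'')-d(p,p'')$. If the points are not aligned for $\delta$, then $e\geq3\Delta^2-2\Delta^2>0$. Suppose that they are aligned for $\delta$. If $p$ and $p''$ lie in a common trace, then $p'$ lies in it too, and $e=0$. Otherwise,
\[
e\geq\bigl(\delta(p,p')+\delta(p',p'')\bigr)^2-\delta(p,p')^2-\delta(p',p'')^2>0 .
\]
So $d$ is a metric satisfying (i) and (ii).
\end{proof}

Realizing $d$ in an unweighted graph creates many auxiliary vertices, which must be covered as well. We make their cost negligible by sharing it among many copies.

\begin{lemma}\label{lem:graph}
For every labeling, one can compute in polynomial time a graph $G$ and an integer $\rho\geq1$ such that
\[
\rho\tau/2\leq\spc(G)\leq2\rho\tau\qquad\text{and}\qquad\spc^*(G)\leq2\rho q\cdot\opt^*.
\]
\end{lemma}

\begin{proof}
Let $H$ be obtained from $T$ by joining every two points $p,p'$ by a new path of length $d(p,p')$. Call the points \emph{terminals} and the other vertices \emph{auxiliary}. Distances between terminals in $H$ are given by $d$, and every terminal has an auxiliary neighbor. Let $\rho=|V(H)|$. The graph $G$ consists of copies $H_1,\dots,H_\rho$ of $H$ and vertices $z_0,\dots,z_\rho$, where each auxiliary vertex of $H_i$ is joined to $z_{i-1}$ and to $z_i$ by new paths of length~$\rho$.

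A path that leaves $H_i$ and returns to it has length at least $2\rho$. So shortest paths between vertices of $H_i$ stay in $H_i$. Moreover, $\dist(z_{i-1},z_i)=2\rho$, and each terminal of $H_i$ is at distance $\rho+1$ from both $z_{i-1}$ and $z_i$. Thus two terminals in distinct copies $H_i$ and $H_{i'}$ are at distance exactly $2\rho|i-i'|+2$.

For each auxiliary vertex of $H$, the $z_0$--$z_\rho$ path formed by the new paths at its $\rho$ copies is shortest. These fewer than $\rho$ paths cover all vertices of $G$ except the terminals. By Lemma~\ref{lem:metric}(i), each trace in each copy lies on a shortest path. Hence $\spc(G)\leq\rho+\rho\tau\leq2\rho\tau$. Giving every trace of slope $j$ the weight of $S_j$ in an optimal fractional set cover shows similarly that $\spc^*(G)\leq\rho+\rho q\cdot\opt^*\leq2\rho q\cdot\opt^*$.

Conversely, suppose that terminals $p,p',p''$ appear in this order on a shortest path, and lie in the copies with indices $i,i',i''$. Distinct terminals of one copy are at distance at least~2, so
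\[
\dist(p,p'')=\dist(p,p')+\dist(p',p'')\geq2\rho|i-i''|+4 .
\]
This forces $i=i''$, and then $i'=i$. By Lemma~\ref{lem:metric}(ii), the three terminals lie in one trace. Two points determine their line, so a shortest path either has at most two terminals, or has all its terminals in one trace of one copy. Every point lies in some trace, so in both cases two traces cover the terminals of the path. Hence $\rho\tau\leq2\spc(G)$.
\end{proof}

\begin{theorem}\label{thm:hardness}
There is a constant $c>0$ such that the following hold, where $n=|V(G)|$.
\begin{enumerate}
\item[(i)] Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm approximates \textsc{Shortest Path Cover} within a factor of $1+c\ln n$. In particular, none achieves the factor $1+c\ln\spc(G)$.
\item[(ii)] There are graphs $G$ with $\spc^*(G)$ arbitrarily large and $\spc(G)\geq c\,\spc^*(G)\ln n$.
\end{enumerate}
\end{theorem}

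\begin{proof}
By Lemmas~\ref{lem:traces} and~\ref{lem:graph}, we can construct in randomized polynomial time a graph $G$ with $n\leq(ur+1)^{O(1)}$ vertices such that $\spc(G)\leq2\rho q\cdot\opt$ always holds, and $\spc(G)\geq\rho q\cdot\opt/4$ holds with probability at least $1/2$.

(i) Take an instance from Theorem~\ref{thm:setcover}. We may assume that $ur$ exceeds any fixed constant, since smaller instances can be solved directly. Run the supposed algorithm on $G$, and accept if it returns at most $2\rho qt(1+c\ln n)$ paths. If $\opt\leq t$, we always accept. If $\opt>c_0t\ln(ur)$ and $c$ is small enough, then $\rho q\cdot\opt/4$ exceeds this threshold, so we reject with probability at least $1/2$. Thus $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.

(ii) Use the classical instance in which $U$ is the set of nonzero vectors of $\mathbb F_2^b$, with one set $\{v\mid v\cdot y=1\}$ for each $y\in U$. It has $\opt=b$ and $\opt^*\leq2$. For a suitable labeling, we get $\spc(G)/\spc^*(G)\geq b/16$, while $\ln n=O(b)$. By Theorem~\ref{thm:main}, $\spc^*(G)$ tends to infinity with $b$.
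\end{proof}

\section{W[1]-hardness of quasi-shortest path/walk covers}\label{sec:quasi}

In \textsc{Unary Bin Packing}, we are given positive integers $a_1,\dots,a_r\leq B$ and $b$, all in unary. The question is whether the $a_i$ can be distributed into $b$ bins so that each bin has sum at most $B$. This problem is NP-hard~\cite{GJ79}, and Jansen, Kratsch, Marx, and Schlotter~\cite{JKMS13} proved that it is W[1]-hard parameterized by $b$.

\begin{theorem}\label{thm:quasi}
For all fixed rationals $\alpha>1$ and $\beta\geq0$, both \textsc{$(\alpha,\beta)$-Quasi-Shortest Path Cover} and \textsc{$(\alpha,\beta)$-Quasi-Shortest Walk Cover} are NP-hard and W[1]-hard parameterized by $k$, even on graphs of treewidth at most~2.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Unary Bin Packing}. Let $\gamma=\lceil\alpha\rceil$, and let $\ell$ be the least integer with $(\alpha-1)\ell\geq\gamma B$ and $\ell\geq\alpha(2\beta+4)+\beta$. Let $D=\lceil(r\ell+\gamma B-\beta)/\alpha\rceil$. Then $2\beta+4\leq D\leq r\ell$ and
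\begin{equation}\label{eq:budget}
r\ell+\gamma B\ \leq\ \alpha D+\beta\ <\ r\ell+\gamma(B+1).
\end{equation}
Set $k=b+1$. The graph $G$ has \emph{hubs} $z_0,\dots,z_r$. For each $i$, join $z_{i-1}$ to $z_i$ by $b$ new paths, one of length $\ell+\gamma a_i$ and the others of length $\ell$. These paths form \emph{stage} $i$. Join $z_0$ to $z_r$ by one more path, the \emph{bypass}, of length $D$. We call all these paths \emph{threads}. Finally, attach $k$ pendant paths of length $\ell$ to each of $z_0$ and $z_r$. This is a series-parallel graph with pendant paths, so its treewidth is at most~2.

Suppose that a packing exists. Route one $z_0$--$z_r$ path along the bypass. Route $b$ more through the stages, one for each bin, using distinct threads and giving the long thread of stage $i$ to the bin that contains $a_i$. Extend each of these $k$ paths by its own pendant path at both ends. They cover $V(G)$.

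The pendant parts of a segment add the same amount to its length and to the distance between its ends. So it suffices to check segments of the $z_0$--$z_r$ paths. The bypass is a shortest path, since $D\leq r\ell$. Let $v,v'$ lie on the path of a bin. If some shortest $v$--$v'$ path uses the bypass, then $\dist(v,v')\geq D$, and~\eqref{eq:budget} gives the required inequality. Otherwise, define a potential by $\pi(z_i)=i\ell$, extended linearly along the threads of the stages. Each edge of a stage changes $\pi$ by at most~1. Each edge of the bin's path increases it by at least $\ell/(\ell+\gamma B)\geq1/\alpha$. So the segment between $v$ and $v'$ has length at most $\alpha|\pi(v)-\pi(v')|\leq\alpha\dist(v,v')$.

Conversely, suppose that at most $k$ $(\alpha,\beta)$-quasi-shortest walks cover $V(G)$. Two visits of such a walk to the same vertex are at most $\beta$ steps apart. A walk that visits the tip of a pendant path therefore starts or ends at a non-hub vertex of that path. There are $2k$ pendant paths, so there are exactly $k$ walks, and all their ends are in pendant paths.

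The middle vertex of a thread is at distance more than $\beta$ from both of its hubs along the thread. So a walk that visits it enters the thread at one hub and leaves at the other. We say that the walk \emph{crosses} the thread. No walk crosses two threads of the same stage, because it would revisit a hub after more than $\beta$ steps. A walk that crosses the bypass crosses no other thread. Indeed, after reversing the walk if necessary, the other crossing would come later. The walk would then have to revisit $z_0$ or $z_r$, after more than $\beta$ steps, in order to end in a pendant path.

Hence one walk crosses the bypass, and each of the other $b$ walks crosses exactly one thread of every stage. Assign $a_i$ to the walk that crosses the long thread of stage $i$. Suppose that a walk receives a total of $A$. Its segment between its first and last visits to $\{z_0,z_r\}$ contains all its crossings, and the ends of this segment are at distance at most $D$. Thus $r\ell+\gamma A\leq\alpha D+\beta$, and~\eqref{eq:budget} gives $A\leq B$.
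\end{proof}

\section{Conclusion}\label{sec:conclusion}

A graph that is covered by $k$ shortest paths, even fractionally, can be covered by $O(k\log k)$ of them in polynomial time. Both the ratio and the integrality gap are optimal up to a constant factor.

Three limitations should be noted. The exponent in the running time of Theorem~\ref{thm:main} is an absolute constant, but a very large one, and we have not tried to reduce it. The reduction behind Theorem~\ref{thm:hardness} is randomized, so it needs $\mathrm{NP}\neq\mathrm{ZPP}$ rather than $\mathrm P\neq\mathrm{NP}$. Theorem~\ref{thm:quasi} says nothing about $\alpha=1$.

Our algorithm uses that all vertices must be covered and that edges have unit length. This is what bounds the number of tracks on a level by the fractional mass there, in Lemma~\ref{lem:serve}(ii). Section~\ref{sec:regions} also uses that distances are symmetric.

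\begin{openproblem}
Is there a polynomial-time $O(\log k)$-approximation when edges have lengths, when only prescribed vertices must be covered, or when the graph is directed?
\end{openproblem}

The graphs of Section~\ref{sec:lower} contain large clique minors, which leaves room for better algorithms on sparser classes. For $\alpha>1$, Theorem~\ref{thm:quasi} makes approximation the natural next question.

\begin{openproblem}
Does \textsc{Shortest Path Cover} have a constant-factor approximation on planar graphs, or on $H$-minor-free graphs? For $\alpha>1$, can $(\alpha,\beta)$-quasi-shortest covers be approximated in polynomial time within a function of the optimum?
\end{openproblem}

\end{document}
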